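\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\numberwithin{equation}{section}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}

\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}

\title{Short Proofs of Sharp Bounds for Degree Power Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\cF\subseteq\binom{[n]}k$, let $\co_p(\cF)$ be the sum of the $p$-th
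powers of the degrees of all $(k-1)$-sets. Cao, Lu and Zhang proved that,
for real $p\geq2$ and $n\geq(t+1)(k-t+1)$, no $t$-intersecting family has
larger $\co_p$ than a full $t$-star, and they found all extremal families.
Their proof rests on an estimate that Wu and Zhang obtained by the
generating set method, and on several classifications of extremal families.
We give a short proof that quotes only Wilson's bound on $|\cF|$. The key
step is that, for $n\geq2k$, a $t$-intersecting family has average degree
at most $(k-t)(n-k)$ in the Johnson graph. This follows by exchanging
tokens along the edges of a hypercube and averaging, and the same argument
gives the equality cases. We also shorten the proofs of the two companion
theorems, on arbitrary degree levels and on bounded matching number.
\end{abstract}

\section{Introduction}

We use $[n]$ for $\{1,\ldots,n\}$, $[a,b]$ for the integers from $a$ to $b$,
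and $\binom Xr$ for the collection of $r$-element subsets of $X$. The sets
$F\cup\{y\}$ and $F\setminus\{x\}$ are abbreviated to $F+y$ and $F-x$.

Call $\cF\subseteq\binom{[n]}k$ \emph{$t$-intersecting} when any two of its
members share at least $t$ elements, and \emph{intersecting} when $t=1$.
The basic example is the \emph{full $t$-star} $\cS_T$, which consists of
all $k$-sets containing a given $t$-set $T$. For $t=1$ we say \emph{full
star}. Erd\H{o}s, Ko and Rado \cite{EKR} showed that a full $t$-star has
maximum size when $n$ is large. Wilson \cite{Wilson} established this in
the exact range $n\geq(t+1)(k-t+1)$, and Ahlswede and Khachatrian \cite{AK}
settled all remaining $n$.

Following Balogh, Clemen and Lidick\'y \cite{BCL}, one may measure a family
by its degrees. Let $d_{\cF}(R)$ count the members of $\cF$ that contain
$R$, and set
\[
  \ell_{r,p}(\cF):=\sum_{R\in\binom{[n]}r}d_{\cF}(R)^p,
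  \qquad
  \co_p(\cF):=\ell_{k-1,p}(\cF).
\]
The degrees of $(k-1)$-sets are called \emph{codegrees}. Two $k$-sets are
\emph{adjacent} if they share exactly $k-1$ elements; this defines the
Johnson graph. If $\zeta(\cF)$ is the number of unordered adjacent pairs in
$\cF$, then double counting gives
\begin{equation}\label{eq:counts}
  \sum_{R\in\binom{[n]}{k-1}}d_{\cF}(R)=k|\cF|,
  \qquad
  \sum_{R\in\binom{[n]}{k-1}}d_{\cF}(R)\bigl(d_{\cF}(R)-1\bigr)=2\zeta(\cF).
\end{equation}

Brooks and Linz \cite{BL} maximized $\co_2$ over intersecting families by
means of an inequality of Bey \cite{Bey}. Wu and Zhang \cite{WZ} treated
every $t$ in Wilson's range. They proved
\begin{equation}\label{eq:WZ}
  2\zeta(\cF)\leq(k-t)(n-k)\binom{n-t}{k-t}
\end{equation}
by shifting, modifying generating sets, and verifying a series of
polynomial inequalities. Cao, Lu and Zhang \cite[Theorem~1.1]{CLZ} combined
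\eqref{eq:WZ} with convexity to obtain the following theorem, which is our
main subject.

\begin{theorem}[Cao, Lu and Zhang]\label{thm:main}
Let $k\geq2$, $1\leq t\leq k$ and $n\geq(t+1)(k-t+1)$, and let $p\geq2$ be
real. Every $t\mspace{1mu}$-intersecting $\cF\subseteq\binom{[n]}k$ satisfies
\[
  \co_p(\cF)\leq\binom{n-t}{k-t}\bigl(t+(k-t)(n-k+1)^{p-1}\bigr).
\]
The families attaining equality are the full $t$-stars and, for $p=2$ only,
the families $\binom Zk$ with $Z\subseteq[n]$ in the two cases
\begin{enumerate}[label=\textup{(\roman*)}]
  \item $t=1$, $n=2k$ and $|Z|=2k-1$;
  \item $t\geq2$, $k=t+1$, $n=2t+2$ and $|Z|=k+1$.
\end{enumerate}
\end{theorem}

Most of the work behind that proof lies in \eqref{eq:WZ}. Its equality
analysis also uses the uniqueness part of Wilson's theorem, the boundary
classifications of \cite{AK} and \cite{BL}, and a comparison of two
binomial expressions. We replace all of these by one elementary statement.

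\begin{theorem}\label{thm:average}
Let $1\leq t<k$ and $n\geq2k$. Every nonempty $t$-intersecting
$\cF\subseteq\binom{[n]}k$ satisfies
\begin{equation}\label{eq:average}
  2\zeta(\cF)\leq(k-t)(n-k)\,|\cF|.
\end{equation}
Equality holds exactly when $\cF$ is a full $t$-star, or when $n=2k$ and
$\cF=\binom Zk$ with $|Z|=2k-t$.
\end{theorem}

The point is to bound $\zeta(\cF)/|\cF|$ instead of $\zeta(\cF)$. The star
maximizes this ratio as soon as $n\geq2k$, so the proof never meets
Wilson's threshold. That threshold enters only through the bound on $|\cF|$,
which turns \eqref{eq:average} into \eqref{eq:WZ}.

\begin{remark}
We prove \eqref{eq:average} by averaging over hypercubes inside the Johnson
graph, in the spirit of Katona's cycle method \cite{Katona}. On each
hypercube we use the fact that the average degree of a set is at most its
Hamming diameter. This fact is due to Feder and Subi \cite{FS}, and Leader
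and Long \cite{LL} reproved it using increasing geodesics. The three-line
proof below is the Leader--Long argument, phrased like the ``pedestrian''
proof \cite{Winkler} of a theorem of Graham and Kleitman \cite{GK}. Our
contribution is the transfer to $t$-intersecting families and the analysis
of equality. For $t=1$, \eqref{eq:average} also follows from Bey's
inequality and the Erd\H{o}s--Ko--Rado theorem. We know of no earlier
source for $t\geq2$.
\end{remark}

Two further theorems are proved in \cite[Theorems~1.4 and~1.5]{CLZ}, and we
reprove them as well. The first covers every degree level. Its case $p=2$
was found independently by Wan and Wang \cite{WW}.

\begin{theorem}[Cao, Lu and Zhang]\label{thm:levels}
Let $1\leq r<k$ and $n\geq2k$, and let $p\geq2$ be real. Every intersecting
$\cF\subseteq\binom{[n]}k$ satisfies
\[
  \ell_{r,p}(\cF)\leq
  \binom{n-1}{r-1}\binom{n-r}{k-r}^{p}
  +\binom{n-1}{r}\binom{n-r-1}{k-r-1}^{p}.
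\]
The families attaining equality are the full stars and, for $p=2$ and
$n=2k$ only, the families $\binom Zk$ with $|Z|=2k-1$.
\end{theorem}

For the second, let $\nu(\cF)$ be the largest number of pairwise disjoint
members of $\cF$, and let $\cB_S$ consist of the $k$-sets that meet $S$.
The case $p=1$ is a theorem of Frankl \cite{Frankl}. For earlier results
with $n$ large, see \cite{BL,ZY}.

\begin{theorem}[Cao, Lu and Zhang]\label{thm:matching}
Let $k\geq2$, $s\geq1$ and $n\geq(2s+1)k-s$, and let $p\geq1$ be real.
Every $\cF\subseteq\binom{[n]}k$ with $\nu(\cF)\leq s$ satisfies
\[
  \co_p(\cF)\leq
  \left(\binom n{k-1}-\binom{n-s}{k-1}\right)(n-k+1)^p+\binom{n-s}{k-1}s^p.
\]
The families attaining equality are the $\cB_S$ with $|S|=s$.
\end{theorem}

For these two theorems we keep the strategy of \cite{CLZ} and remove its
longest steps. In Theorem~\ref{thm:levels}, one choice of interpolation
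points replaces the case analysis and differentiation of
\cite[Lemma~2.6]{CLZ}. In Theorem~\ref{thm:matching}, a direct comparison
with $\cB_S$ replaces the decomposition into slices, and a degree count
replaces the shadow inequality proved there by double induction.

Section~\ref{sec:tools} proves Theorem~\ref{thm:average} and two
inequalities for powers. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:codegree}; its whole proof consists of
Subsection~\ref{sec:comb}, Lemma~\ref{lem:chord} and that section.
Sections~\ref{sec:levels} and~\ref{sec:matching} treat the companion
theorems, and Section~\ref{sec:further} records what the method leaves open.

\section{Inequalities for adjacent pairs and for powers}\label{sec:tools}

\subsection{Combinatorial bounds}\label{sec:comb}

The only result quoted in the proof of Theorem~\ref{thm:main} is the
classical bound on cardinality \cite{Wilson}. We do not need its equality
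cases.

\begin{theorem}[Wilson]\label{thm:wilson}
If $1\leq t\leq k$, $n\geq(t+1)(k-t+1)$ and $\cF\subseteq\binom{[n]}k$ is
$t$-intersecting, then $|\cF|\leq\binom{n-t}{k-t}$.
\end{theorem}

An \emph{edge} of a set $A\subseteq\{0,1\}^k$ is a pair of points of $A$
that differ in just one coordinate, called the \emph{direction} of the
edge. Let $e(A)$ be the number of edges. The inequality in the next lemma
is that of Feder and Subi \cite{FS}.

\begin{lemma}\label{lem:cube}
Let $q\geq0$ be an integer, and let $A\subseteq\{0,1\}^k$ be a nonempty set
in which all Hamming distances are at most $q$. Then $2e(A)\leq q|A|$.
If equality holds, then $A$ is a $q$-dimensional subcube.
\end{lemma}

\begin{proof}
Put a token on each point of $A$. Run through the $k$ directions in any
order, and for each direction exchange the two tokens on every edge of $A$
in that direction. Each point always holds one token, so there are $2e(A)$
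moves in total. A token moves at most once in each direction. Its number of
moves is therefore the distance between its first and last positions, which
is at most $q$. This proves the inequality.

If equality holds, then every token moves exactly $q$ times, whatever the
order. Let $I(u)$ be the set of directions of the edges at $u\in A$, and
take an order that begins with all directions outside $I(u)$. The token on
$u$ rests during these, so $|I(u)|\geq q$. Since
$\sum_u|I(u)|=2e(A)=q|A|$, we have $|I(u)|=q$ for all $u$, and the token
must move in every direction of $I(u)$. These directions can be ordered
freely, so $A$ contains the whole subcube $C$ that they span at $u$. A point
outside $C$ has distance at least $q+1$ from some point of $C$. Hence $A=C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
Given $k$ disjoint pairs in $[n]$, the $2^k$ sets that take one element
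from each pair form a \emph{cube} $Q$. It is a copy of $\{0,1\}^k$ in which
the Hamming distance between $F$ and $G$ is $|F\setminus G|$. On
$\cF\cap Q$ this is at most $k-t$, so Lemma~\ref{lem:cube} gives
\begin{equation}\label{eq:local}
  2\zeta(\cF\cap Q)\leq(k-t)\,|\cF\cap Q|.
\end{equation}
The cubes through a $k$-set $F$ correspond to the injections
$\phi\colon F\to[n]\setminus F$, the pairs being $\{x,\phi(x)\}$. There are
$c=(n-k)!/(n-2k)!$ of them. Such a cube contains the adjacent set $F-x+y$
exactly when $\phi(x)=y$, which holds for $c/(n-k)$ injections. Summing
\eqref{eq:local} over all cubes gives
\[
  \frac c{n-k}\cdot2\zeta(\cF)\leq c\,(k-t)\,|\cF|,
\]
which is \eqref{eq:average}.

Each member of a full $t$-star is adjacent to $(k-t)(n-k)$ others. Each
member of $\binom Zk$ with $|Z|=2k-t$ is adjacent to $(k-t)k$ others. Thus
the listed families attain equality.

Conversely, suppose that equality holds. Then every nonempty $\cF\cap Q$ is
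a $(k-t)$-dimensional subcube. Fix $F\in\cF$. For $x\in F$ and $y\notin F$,
let $g(x,y)$ be $1$ if $F-x+y\in\cF$ and $0$ otherwise. A subcube through
$F$ is spanned by its edges at $F$, so:
\begin{enumerate}[label=\textup{(\alph*)}]
  \item $\sum_{x\in F}g(x,\phi(x))=k-t$ for every injection
  $\phi\colon F\to[n]\setminus F$;
  \item if $G$ is a $k$-set and $\phi$ is such an injection mapping
  $F\setminus G$ onto $G\setminus F$, then $G\in\cF$ if and only if
  $g(x,\phi(x))=1$ for all $x\in F\setminus G$.
\end{enumerate}
An injection as in (b) exists for every $G$, because $n\geq2k$.

If $g$ depends only on $x$, let $T$ be the set of $x$ on which it vanishes.
Then $|T|=t$ by (a), and $\cF=\cS_T$ by (b).

Otherwise $g(x_0,y_0)=1$ and $g(x_0,y_1)=0$ for some $x_0,y_0,y_1$.
Exchanging two values of $\phi$ in (a) shows that, for any $y,y'$, the
difference $g(x,y)-g(x,y')$ is independent of $x$. Taking $(y,y')=(y_0,y_1)$
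gives $g(x,y_1)=0$ for all $x$. Taking $y'=y_1$ then shows that $g$ depends
only on $y$. Let $Y$ be the set of $y$ on which $g=1$. By (a), every
$k$-subset of $[n]\setminus F$ contains exactly $k-t$ elements of $Y$. If
$n>2k$, one of these subsets contains $y_0$ but not $y_1$, and replacing
$y_0$ by $y_1$ gives a contradiction. So $n=2k$ and $|Y|=k-t$, and (b) gives
$\cF=\binom{F\cup Y}k$.
\end{proof}

\subsection{Analytic inequalities}

The passage from squares to real powers in Theorem~\ref{thm:main} is the
chord inequality used in \cite[Lemma~2.4]{CLZ}.

\begin{lemma}\label{lem:chord}
Let $p\geq2$, let $D\geq2$ be an integer, and put
$\sigma=(D^{p-1}-1)/(D-1)$. Then $d^p\leq d+\sigma d(d-1)$ for all integers
$0\leq d\leq D$. Equality holds exactly when $p=2$ or $d\in\{0,1,D\}$.
\end{lemma}

\begin{proof}
The case $d=0$ is trivial. For $1\leq d\leq D$, the claim is
$d^{p-1}\leq1+\sigma(d-1)$, and the right side is the chord of $x^{p-1}$
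over $[1,D]$. This function is linear for $p=2$ and strictly convex for
$p>2$.
\end{proof}

The next lemma is needed only for Theorem~\ref{thm:levels}. It is a form of
the classical Hermite bound that also appears in \cite[Lemma~2.5]{CLZ}.

\begin{lemma}\label{lem:moment}
Let $p\geq2$ and $0\leq z<1$. Let $X$ be a random variable with
$0\leq X\leq1$, mean $\mu$, and $\E[(X-z)(1-X)]\geq0$. Then
\[
  \E X^p\leq\theta+(1-\theta)z^p,
  \qquad\text{where }\theta=\frac{\mu-z}{1-z}.
\]
Equality holds exactly when $\E[(X-z)(1-X)]=0$ and, in case $p>2$, also
$X\in\{z,1\}$ almost surely.
\end{lemma}

\begin{proof}
Let $\lambda$ be the linear function that equals $x^p$ at $z$ and at $1$.
Then $\lambda(\mu)=\theta+(1-\theta)z^p$. The standard remainder formula for
linear interpolation \cite{deBoor} reads $\lambda(x)-x^p=(x-z)(1-x)h(x)$,
where
\[
  h(x)=p(p-1)\iint_{u,v\geq0,\ u+v\leq1}
  \bigl(uz+v+(1-u-v)x\bigr)^{p-2}\,du\,dv .
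\]
For $0\leq x\leq1$, the function $h$ is positive. It is constant if $p=2$
and strictly increasing if $p>2$. Both terms on the right of
\[
  \lambda(\mu)-\E X^p
  =h(z)\,\E[(X-z)(1-X)]+\E\bigl[(1-X)(X-z)(h(X)-h(z))\bigr]
\]
are therefore nonnegative, and they vanish exactly under the stated
conditions.
\end{proof}

\section{First theorem: codegree powers}\label{sec:codegree}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}: the inequality]
If $k=t$, then $|\cF|\leq1$ and $\co_p(\cF)=k|\cF|$. A full $t$-star is now
a single set, so the whole theorem holds. Let $k>t$. Then
\begin{equation}\label{eq:threshold}
  n\geq(t+1)(k-t+1)=2k+(t-1)(k-t-1)\geq2k.
\end{equation}
All codegrees are at most $D:=n-k+1$. We apply Lemma~\ref{lem:chord} with
\eqref{eq:counts}, then Theorem~\ref{thm:average}, and then
Theorem~\ref{thm:wilson}. Since $\sigma(n-k)=D^{p-1}-1$, this gives
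\begin{equation}\label{eq:chain}
\begin{split}
  \co_p(\cF)&\leq k|\cF|+2\sigma\zeta(\cF)\\
  &\leq\bigl(t+(k-t)D^{p-1}\bigr)|\cF|\\
  &\leq\bigl(t+(k-t)D^{p-1}\bigr)\binom{n-t}{k-t}.
\end{split}
\end{equation}
This is the required bound.
\end{proof}

\subsection{The equality cases}

\begin{proof}[Proof of Theorem~\ref{thm:main}: equality]
Let $k>t$. As $\sigma>0$, an extremal family attains equality in
Theorem~\ref{thm:average}. So it is a full $t$-star, or $n=2k$ and it is
$\binom Zk$ with $|Z|=2k-t$. By \eqref{eq:threshold}, $n=2k$ forces $t=1$ or
$k=t+1$, and these are cases (i) and (ii).

All these families have $\binom{n-t}{k-t}$ members, so they make the last
two steps of \eqref{eq:chain} tight. A full $t$-star has codegrees in
$\{0,1,D\}$, so the first step is tight for every $p$. The nonzero
codegrees of $\binom Zk$ equal $k-t+1$, which lies strictly between $1$ and
$D=k+1$. For this family the first step is tight exactly when $p=2$.
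\end{proof}

\section{Second theorem: all degree levels}\label{sec:levels}

Let $n\geq2k$, $\cF\subseteq\binom{[n]}k$ and $\mu=|\cF|/\binom nk$. For a
$j$-set $R$ with $j\leq k$, put $X_j(R)=d_{\cF}(R)/\binom{n-j}{k-j}$. When
$R$ is uniformly random, $X_j$ has mean $\mu$ and $0\leq X_j\leq1$. The
following is Bey's inequality \cite{Bey} in normalized form. We include the
usual proof by up and down operators.

\begin{lemma}[Bey]\label{lem:bey}
For $1\leq r<k$,
\[
  \Var X_r\leq\kappa\,\mu(1-\mu),
  \qquad\text{where }\kappa=\frac{r(n-k)}{k(n-r)}.
\]
Equality for one value of $r$ implies equality for $r=k-1$.
\end{lemma}

\begin{proof}
For a function $f$ on $j$-sets, define $Wf$ on $(j-1)$-sets by
$Wf(R)=\sum_{F\supset R}f(F)$. Let $W^*$ be the adjoint for the standard
inner products. We claim that $\|Wf\|^2\leq(j-1)(n-j)\|f\|^2$ whenever $f$
has sum zero. This is clear for $j=1$. For $j\geq2$, the function $g=Wf$
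also has sum zero. The expansions of $\|W^*g\|^2$ and $\|Wg\|^2$ have the
same cross terms, so by induction
\[
  \|W^*g\|^2=\|Wg\|^2+(n-2j+2)\|g\|^2\leq(j-1)(n-j)\|g\|^2.
\]
The claim follows from $\|g\|^2=\langle f,W^*g\rangle\leq\|f\|\,\|W^*g\|$.

Since $W(X_j-\mu)=(n-j+1)(X_{j-1}-\mu)$, the claim gives
\[
  \Var X_{j-1}\leq\frac{j-1}{j}\cdot\frac{n-j}{n-j+1}\,\Var X_j.
\]
Apply this for $j=k,\ldots,r+1$, starting from $\Var X_k=\mu(1-\mu)$. The
factors are positive and their product is $\kappa$. Equality at the end
requires equality in the step $j=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
Write $X=X_r$ and choose $z=(1-\kappa)\mu$, noting that $0<\kappa<1$. By
Lemma~\ref{lem:bey},
\[
  \E[(X-z)(1-X)]=\kappa\,\mu(1-\mu)-\Var X\geq0.
\]
Lemma~\ref{lem:moment} now gives
\[
  \E X^p\leq1-(1-\theta)(1-z^p),
  \qquad\text{where }\theta=\frac{\kappa\mu}{1-z}.
\]
Both $z$ and $\theta$ increase strictly with $\mu$ and are less than $1$ for
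$\mu<1$, so this bound increases strictly with $\mu$.
Theorem~\ref{thm:wilson} with $t=1$ gives $\mu\leq k/n$. At $\mu=k/n$ we
have $z=(k-r)/(n-r)$ and $\theta=r/n$. Hence
\[
  \E X^p\leq\frac rn+\frac{n-r}{n}\left(\frac{k-r}{n-r}\right)^p.
\]
Multiplying by $\binom nr\binom{n-r}{k-r}^p$ gives the stated inequality.

For a full star, $X$ equals $1$ with probability $r/n$ and $(k-r)/(n-r)$
otherwise, so equality holds. Any extremal family has $\mu=k/n$ and attains
equality in Lemma~\ref{lem:bey} for $r$, hence also for $k-1$. As $\mu$ and
$\Var X_{k-1}$ determine $\co_2$, it has the same $\co_2$ as a full star.
By Theorem~\ref{thm:main}, it is a full star, or $n=2k$ and it is
$\binom Zk$ with $|Z|=2k-1$. The latter family is the complement of a full
star in $\binom{[2k]}k$. Complementation replaces $X$ by $1-X$, which
preserves the mean $1/2$ and the variance, so this family is extremal for
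$p=2$. Its $X$ takes the value $0\notin\{z,1\}$, so by
Lemma~\ref{lem:moment} it is not extremal for $p>2$.
\end{proof}

\begin{remark}
The same argument proves the abstract statement \cite[Lemma~2.6]{CLZ}. In
the notation used there, the hypotheses give
$\sum_i(x_i-\xi m)(D-x_i)\geq0$. Apply Lemma~\ref{lem:moment} to a uniformly
chosen $x_i/D$ with $z=\xi m/D$. Then $N\theta=\eta m/(D-\xi m)$ increases
strictly with $m$ and equals $a$ at $m=M$. These interpolation points are
used in \cite{CLZ} for $m\geq D$. They work for every $m$, and the
assumption $x_i\leq m$ is not needed.
\end{remark}

\section{Third theorem: bounded matching number}\label{sec:matching}

In this section $k,s,n,p$ are as in Theorem~\ref{thm:matching}. In
particular, $n\geq(s+1)k$. Put $D=n-k+1$. If $|S|=s$, the codegree of $R$ in
$\cB_S$ is $D$ when $R$ meets $S$ and $s$ otherwise. The bound in
Theorem~\ref{thm:matching} is thus $\co_p(\cB_S)$.

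\subsection{Shifting and two counting inequalities}

For $i<j$, the \emph{$(i,j)$-shift} of $\cF$ replaces each member $F$ with
$j\in F$ and $i\notin F$ by $F-j+i$, unless that set is already in $\cF$.
Shifts do not increase $\nu$, and finitely many of them lead to a
\emph{shifted} family, one that no shift changes \cite{Shifting}. In a
shifted family, lowering elements of a member produces another member. The
next lemma collects two routine facts; for the first, compare
\cite[Lemma~5.2]{CLZ}.

\begin{lemma}\label{lem:shift}
Let $\nu(\cF)\leq s$, and let $\cF'$ be the $(i,j)$-shift of $\cF$. Then
$\co_p(\cF')\geq\co_p(\cF)$. If $\cF'=\cB_S$ with $|S|=s$, then
$\cF=\cB_{S'}$ for some $s$-set $S'$.
\end{lemma}

\begin{proof}
A $(k-1)$-set containing both or neither of $i,j$ keeps its codegree. The
other $(k-1)$-sets come in pairs $P+i,P+j$. For such a pair, the two sets of
elements outside $\{i,j\}$ that extend $P+i$ and $P+j$ to members are
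replaced by their union and their intersection. The two codegrees keep their
sum and the larger one does not decrease, so convexity gives the first claim.

Suppose that $\cF'=\cB_S\neq\cF$. Some member has moved, so $i\in S$ and
$j\notin S$. Then $\cF$ contains all $k$-sets that meet $S-i$. For each
$(k-1)$-set $U$ disjoint from $S+j$, it contains exactly one of $U+i$ and
$U+j$. Disjoint sets $U,U'$ make the same choice, since $U+i$ and $U'+j$
could otherwise be completed to $s+1$ disjoint members by sets meeting
$S-i$. As $n-s-1\geq2k-1$, any two sets $U$ that differ in one element are
both disjoint from a third. So all $U$ make the same choice, and
$\cF=\cB_{S-i+j}$.
\end{proof}

Now let $\cF$ be shifted with $\nu(\cF)\leq s$. Put $S=[s]$ and $Y=[s+2,n]$,
and define
\[
  \cA=\cF\setminus\cB_S,\qquad
  \cG=\{F\in\cA:s+1\in F\},\qquad
  \cM=\Bigl\{U+i:U\in\tbinom Y{k-1},\ i\in S\Bigr\}\setminus\cF.
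\]
Thus $\cA$ consists of the members outside $\cB_S$, and $\cM$ consists of
some of the sets of $\cB_S$ missing from $\cF$. The next proof uses two
ideas of Frankl: classifying members by a dense initial interval
\cite{Shifting}, and averaging over $2s+1$ disjoint sets \cite{Frankl}.

\begin{lemma}\label{lem:count}
We have $k|\cA|\leq(k-1)(s+1)|\cG|\leq(k-1)|\cM|$.
\end{lemma}

\begin{proof}
Let $J_i=[s+1,i(s+1)-1]$, so that $|J_i|=(i-1)(s+1)$. Every $F\in\cA$ has
$|F\cap J_i|\geq i$ for some $i\in[k]$. Otherwise its $i$-th smallest element
is at least $i(s+1)$ for all $i$, and the $s+1$ residue classes modulo $s+1$
in $[k(s+1)]$ are disjoint members of $\cF$. Take the largest such $i$. Then
$i\geq2$ and $|F\cap J_i|=i$. Partition $\cA$ according to the pair
$(i,F\setminus J_i)$. Replacing an element of $F\cap J_i$ by $s+1$, when
$s+1\notin F$, gives a member of the same class. Within a class, $s+1$
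therefore has the largest degree among the elements of $J_i$. The proportion
of the class that lies in $\cG$ is at least
$i/|J_i|\geq k/((k-1)(s+1))$, which proves the first inequality.

For $U\in\binom Y{k-1}$, the $i\in[s+1]$ with $U+i\in\cF$ form an initial
segment; call its length $c(U)$. Then $|\cG|$ counts the $U$ with
$c(U)=s+1$, and $|\cM|=\sum_U\max\{s-c(U),0\}$. Since
$|Y|\geq(2s+1)(k-1)$, we can choose $2s+1$ disjoint sets in $\binom Y{k-1}$
uniformly at random. Number them so that $c(U_1)\geq\cdots\geq c(U_{2s+1})$.
The disjoint sets $U_j+(s+2-j)$, for $j\in[s+1]$, are not all in $\cF$. So
$c(U_j)\leq s+1-j$ for some $j\in[s+1]$. At most $j-1$ of the chosen sets
then have $c=s+1$, while each of the last $s+1$ has $s-c\geq j-1$. Hence
\[
  \sum_{l}\max\{s-c(U_l),0\}\geq(s+1)\,\bigl|\{l:c(U_l)=s+1\}\bigr|.
\]
Taking expectations gives $|\cM|\geq(s+1)|\cG|$.
\end{proof}

\subsection{Comparison with the extremal family}

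\begin{proof}[Proof of Theorem~\ref{thm:matching}]
First let $\cF$ be shifted, and let $\tau=(D^p-s^p)/(D-s)>0$ be the slope of
the chord of $x^p$ between $s$ and $D$. Consider a $(k-1)$-set $R$. If $R$
avoids $S$, then $d_{\cF}(R)\leq s+d_{\cA}(R)\leq D$. If $R$ meets $S$, then
$d_{\cF}(R)\leq D-d_{\cM}(R)$, and $d_{\cM}(R)\leq|Y|-(k-2)=D-s$. By
convexity,
\[
  d_{\cF}(R)^p\leq
  \begin{cases}
    s^p+\tau\,d_{\cA}(R),&R\cap S=\emptyset,\\
    D^p-\tau\,d_{\cM}(R),&R\cap S\neq\emptyset.
  \end{cases}
\]
A member of $\cA$ contains $k$ sets $R$ of the first kind, and a member of
$\cM$ contains $k-1$ of the second. Summing and using Lemma~\ref{lem:count},
we obtain
\[
  \co_p(\cF)\leq\co_p(\cB_S)+\tau\bigl(k|\cA|-(k-1)|\cM|\bigr)
  \leq\co_p(\cB_S).
\]
If $U+i\in\cM$ with $i\in S$, then $d_{\cF}(U)<s+d_{\cA}(U)$, and the bound
is strict. Equality thus forces $\cM=\emptyset$. Lemma~\ref{lem:count} then
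gives $\cA=\emptyset$, so $\cF\subseteq\cB_S$ and hence $\cF=\cB_S$.

For an arbitrary $\cF$, apply shifts until the family is shifted. The first
part of Lemma~\ref{lem:shift} gives the inequality. If equality holds, the
final family is $\cB_{[s]}$. The second part, applied to the shifts in
reverse order, shows that $\cF=\cB_{S'}$ for some $s$-set $S'$.
\end{proof}

\section{Further work}\label{sec:further}

The first two steps of \eqref{eq:chain} need only $n\geq2k$. In that whole
range, a full $t$-star maximizes $\co_p(\cF)/|\cF|$ among nonempty
$t$-intersecting families, for every $p\geq2$. The range cannot be enlarged,
since $\binom{[2k-t]}k$ violates \eqref{eq:average} when $2k-t\leq n<2k$.
Below Wilson's threshold the star no longer has maximum size, and our
argument does not determine the maximum of $\co_p$ itself.

We also do not prove \cite[Conjectures~6.1 and~6.2]{CLZ}, which extend
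Theorems~\ref{thm:main} and~\ref{thm:matching} to all degree levels. For
$r<k-1$, pairs at distance greater than one contribute to $\ell_{r,2}$,
while the token argument counts only adjacent pairs.

\bigskip
\noindent{\bf Declaration of AI usage.} The arguments and text of this paper
were produced by an AI system.

\end{document}
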